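# A PTAS for Euclidean Deadline TSP with Polynomially Bounded Coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Euclidean deadline TSP we are given a root and $n$ customers in $\{0,\dots,\Delta\}^d$, each with a weight and a deadline. The goal is a walk from the root that maximizes the weight of the customers reached on time. The previous approximation scheme, due to Ren and Salavatipour (2025), needs time $n^{(\log\Delta/\delta)^{O(d)}}$ and assumes integral distances. For all fixed $d$ and $\delta$, we give a deterministic $(1-\delta)$-approximation that runs in time $(n\Delta)^{O(1)}$ and violates no deadline. This is a Polynomial-Time Approximation Scheme (PTAS) when the coordinates are polynomially bounded. For arbitrary rational coordinates we obtain a randomized scheme with quasi-polynomial running time.

We build on an idea that Gottlieb, Krauthgamer and Rika used for orienteering: in a generic direction, the backward movement of a path is paid for by its excess. Our main technical contribution is to show that, for some near-optimal walk, all the visits to any one subproblem can be described with $O(\log(n\Delta))$ bits in total.

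## 1 Introduction

In many applications of the Traveling Salesman Problem (TSP), a site is worth visiting only until a certain time. The salesman must then choose both which sites to visit and in what order. When all sites share one deadline, this is the rooted orienteering problem. Individual deadlines make the problem much more rigid, because a short detour early in the route can make every later visit useless.

We consider the *deadline TSP* in Euclidean space of fixed dimension $d$. The input is a root $s$ and a set $P$ of $n$ customers, all located in $\{0,\dots,\Delta\}^d$, where $\Delta\ge2$. Customer $v$ has a weight $w(v)\ge0$ and a deadline $D(v)$, and several customers may share a location. A walk that leaves $s$ at time $0$ and moves at unit speed *serves* $v$ if it passes through $v$ by time $D(v)$. Let $\mathrm{OPT}$ be the largest weight that a walk can serve. The problem is NP-hard already for $d=2$ and $\Delta\le n$, as it contains the Hamiltonian path problem in grid graphs [IPS82].

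Bansal et al. [BBCM04] gave an $O(\log n)$-approximation for deadline TSP in general metrics. Friggstad and Swamy [FS21] obtained a constant factor in time $n^{O(\log(n\Delta))}$, when the distances are integers bounded by $\Delta$.

In Euclidean space, Chen and Har-Peled [CH08] gave a PTAS for orienteering, and Gottlieb, Krauthgamer and Rika [GKR22] gave a faster one. Both reduce the problem to finding a constant number of paths whose length is accurate relative to their *excess*, which is the length minus the distance between the endpoints. Ren and Salavatipour [RS25] extended this approach to deadlines and obtained the first approximation scheme. It applies to metrics of doubling dimension $\kappa$ with integral distances and deadlines, and runs in time $n^{O((\log\Delta/\delta)^{2\kappa+2})}$. Without integrality, it may exceed the deadlines by a factor $1+\delta$. To our knowledge no PTAS was known, even for unit weights on a polynomial-size grid in the plane.

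We give such a PTAS in every fixed dimension.

### 1.1 Our Results

**Theorem 1.1.** *For every fixed $d$ and $\delta\in(0,1)$, a deterministic algorithm computes in time $(n\Delta)^{O(1)}$ a walk that serves weight at least $(1-\delta)\mathrm{OPT}$.*

The weights and deadlines are unrestricted, and the distances need not be integers. Since customers may share a location, the theorem also covers rewards that are non-increasing step functions of the arrival time. For large coordinates we prove the following.

**Theorem 1.2.** *For every fixed $d$ and $\delta\in(0,1)$, a randomized algorithm computes a walk that, with probability at least $1/2$, serves weight at least $(1-\delta)\mathrm{OPT}$. Its running time is $(nL)^{O(\log^6L)}$, where $L=\Theta(\log(n\Delta))$. For rational coordinates of total bit length $N$, this is $N^{O(\log^6N)}$.*

We count arithmetic operations, square roots and comparisons at unit cost. We do not obtain a running time polynomial in $n$ and $\log\Delta$, and our proofs do not extend to general doubling metrics. Both questions remain open.

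The algorithm of [GKR22] chooses a direction that is not nearly orthogonal to any of its paths. The backward edges then have total length proportional to the excess, and Arora's approximation [Aro98] is needed only in the windows that contain them. We use this idea on all coordinate axes at once, to patch a path at a cost proportional to its excess (Lemmas 3.5 and 3.6).

With deadlines, however, a solution consists of at least $\log\Delta$ paths in general, and they must be computed to very different precisions. Storing their endpoints in a dynamic program takes quasi-polynomial time. We overcome this with two further steps. A recursive shortcutting procedure ensures that only few of the paths through a cell need high precision (Lemmas 3.2 and 3.4). In addition, some customers are postponed to later paths, so that crowded cells can be split by deadline (Lemma 3.3).

### 1.2 Related Work

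Excess was introduced by Blum et al. [BCK+07]. Shortcutting a light subpath in order to gain its excess is the basic step in [BBCM04, CH08], and geometrically growing scales of excess appear in [FS21, RS25]. Our patching lemma is a variant of Arora's [Aro98]. Its rule for joining crossings is close to the sparsity-sensitive patching of Kisfaludi-Bak, Nederlof and Węgrzycki [KNW21].

For minimum latency, Arora and Karakostas [AK03] handled many paths in one quadtree in quasi-polynomial time. Sitters [Sit21] obtained a PTAS by separating time scales and postponing visits, and our postponing step is a local version of his idea. An efficient PTAS appears in [SD26]. In these works a small relative delay is harmless, which is not the case here.

Chekuri and Kumar [CK04] studied deadline TSP with a constant number of deadlines, and Farbstein and Levin [FL19] gave algorithms that exceed the deadlines by a factor $1+\delta$. For general time windows see [BBCM04, CP05, CKP12].

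## 2 Preliminaries

**Notation.** A walk $\pi=\langle z_0,\dots,z_k\rangle$ is a sequence of *positions* joined by straight edges. Different positions may have the same location. We write $\|\pi\|$ for its length, $t(z)$ for the length up to position $z$, and $\mathcal E(\pi)=\|\pi\|-\|z_k-z_0\|$ for its excess. Subwalks are contiguous, and are called *disjoint* if they share no edge. *Shortcutting* a subwalk replaces it by one edge. This saves its excess and loses the customers in its interior. We use two facts.

- **(E1)** The excess of a walk is at least the sum of the excesses of any disjoint subwalks. In particular, $t(z)\le\|z-z_0\|+\mathcal E(\pi)$ for every position $z$.
- **(E2)** Suppose $\|p-q\|\le\ell$ and $z$ is at distance at least $h$ from the segment $pq$, where $h\le\ell$. Then every walk from $p$ to $q$ through $z$ has excess at least $h^2/\ell$.

The first is the triangle inequality. For the second, if $z$ projects onto the segment then the length is at least $\sqrt{\|p-q\|^2+4h^2}$, and otherwise it is at least $\|p-q\|+h$.

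The *$\tau$-pieces* of a walk are obtained by repeatedly removing the shortest prefix of excess at least $\tau$. By (E1), their number is the maximum number of disjoint subwalks of excess at least $\tau$. A piece without its last edge has excess less than $\tau$, and so does the final remainder. Hence a walk with $k$ pieces is a concatenation of at most $2k+1$ subwalks of excess less than $\tau$. The *lightest* of several pieces is the one whose interior has least weight.

**Parameters.** Fix $\epsilon\le\delta/12$ such that $1/\epsilon$ is an integer. Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $d$ and $\epsilon$. Logarithms are in base 2, and $\log^+x=\log\max(x,1)$. Let $L$ be the least power of two above $c\log(n\Delta)$, for a sufficiently large constant $c$. In particular, $L$ exceeds any constant that we need, and every path through the input points has length less than $2^L$.

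**Dissections.** Let $\varphi_k=(1,k,\dots,k^{d-1})$ for $1\le k\le d^2/\epsilon$. A *dissection* is given by a matrix $A$, whose rows are $\varphi_k$ for $d$ distinct indices $k$, and a shift $\sigma\in\{0,\dots,2^{L-1}-1\}^d$. A random dissection chooses both uniformly.

The *coordinates* of a point $p$ are $Ap+\sigma$. For input points they are integers in $[0,2^L)$. Lengths are always measured in the original space. As $A$ is one of $O(1)$ invertible matrices, they agree up to constant factors with lengths measured in coordinates.

For $0\le j\le L$, a *cell of level $j$* is given in coordinates by $\prod_i[k_i2^j-\frac12,(k_i+1)2^j-\frac12]$, with integers $0\le k_i<2^{L-j}$. Cells are convex and form a quadtree. A *wall* is a hyperplane on which some coordinate equals $k-\frac12$ for an integer $k$. Its *level* is the largest $j$ such that $2^j$ divides $k$. Thus a cell of level $j$ is bounded by walls of level at least $j$.

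## 3 Approximation schemes for instances with slack

Let $\mathrm{OPT}_1$ be the largest weight of a path from $s$ that reaches each of its customers $v$ by time $D(v)-1$. In this section we compete with $\mathrm{OPT}_1$. Section 4 removes the need for this unit of slack.

**Theorem 3.1.** *A walk that serves weight at least $(1-11\epsilon)\mathrm{OPT}_1$ can be computed*

1. *with probability at least $1/2$ in time $(nL)^{O(\log^6L)}$, and*
2. *deterministically in time $2^{O(L)}$.*

Let us first give the intuition. After giving up a few customers, an optimal path can be cut into legs such that each leg $a$ has excess at most $\lambda_a$ and slack $\Omega(\lambda_a)$, where the $\lambda_a$ are non-decreasing. Each leg can be patched so that it enters every cell $O(1)$ times. It then suffices to describe a visit of leg $a$ to precision about $\lambda_a$. If the walk returns to the cell after time $\Lambda$, this takes about $\log(\Lambda/\lambda_a)$ bits.

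A visit can thus cost $\Theta(L)$ bits. However, an expensive visit lies on a loop whose excess is far larger than $\lambda_a$. If there were many such loops, we could shortcut the lightest one and gain enough slack to make the later visits cheap. We arrange that the number of visits costing about $L/2^i$ bits is $O((i+1)^2)$, so that the total is $O(L)$.

We describe the dynamic program first, and then construct a walk that it can find.

### 3.1 The dynamic program

Fix a dissection. A *box* $(C,J)$ consists of a cell and an interval. Its customers are those in $C$ whose deadline is in $J$, and its level is that of $C$. A *split* of the box cuts $J$ into two possibly empty intervals, separately for each of the $2^d$ subcells of $C$. This gives $2^{d+1}$ child boxes, which partition the customers.

A *record* $(p,q,\ell,\theta)$ asks for a walk from $p$ to $q$ of length at most $\ell$, to be started by time $\theta$. A *state* is a box together with a list of records. Sections 3.5 and 3.6 specify which lists are *admissible*. The empty list always is.

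**Algorithm.** We compute a value $F$ for every state with an admissible list. At level $0$, all records must have $\ell\ge0$ and $p=q$ equal to the center of the cell, and otherwise $F=-\infty$. If they do, $F$ is the weight of the customers $v$ of the box such that $\theta\le D(v)$ for some record.

At a higher level we try every split, all admissible lists for the children, and every way of arranging the children's records into sequences, one for each record of the state. Suppose $(p,q,\ell,\theta)$ receives the sequence $(p_i,q_i,\ell_i,\theta_i)_{i=1}^k$. Put $p_{k+1}=q$, $T_1=\|p-p_1\|$ and $T_{i+1}=T_i+\ell_i+\|q_i-p_{i+1}\|$. We require
$$\theta_i\ge\theta+T_i\quad(1\le i\le k),\qquad \ell\ge T_{k+1}.\tag{1}$$
The value $F$ is the largest sum of the children's values subject to (1). The algorithm reports the best state of level $L$ that has a single record, with $p=s$ and $\theta=0$.

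**Correctness.** By induction, every state of finite value has walks, one per record, such that customers of the box of total weight at least $F$ are each reached within length $D(v)-\theta$ on one of them. Indeed, we concatenate the children's walks by straight edges. Condition (1) preserves the guarantee, and different children have different customers. So the reported value is attained by a walk from $s$.

For the converse, let $\omega$ be a walk from $s$ in which some customers are *credited*, each to one position at its location. A *hierarchy* for $\omega$ is a tree of boxes obtained by splitting the level-$L$ box with $J=\mathbb R$ down to level $0$. It also assigns every position to a leaf whose cell contains it. A position *belongs* to that leaf and to its ancestors. We require that a customer credited to the position is a customer of these boxes.

A *run* of a box is a maximal sequence of consecutive positions that belong to it. Every run above level $0$ is divided into runs of the child boxes. Suppose we can give every run a record such that:

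- the list of every box is admissible, and the root run has $p=s$ and $\theta=0$;
- every run above level $0$ satisfies (1) with its sequence of child runs;
- a run of level $0$ has $\ell\ge0$, has $p=q$ equal to its location, and has $\theta\le D(v)$ for all customers $v$ credited in it.

Then, again by induction, the reported value is at least the credited weight. We call such records *valid*.

### 3.2 Cutting the path into legs

Our walks will be concatenations of *legs*. The endpoints of the legs are *joints*, and the *skeleton* of consecutive legs is the walk through their joints. A leg *owns* all its positions except the first one. The first leg also owns the start of the walk.

For $0\le i\le\log L$, a *block of depth $i$* is an interval $[kL/2^i,(k+1)L/2^i)$ with an integer $0\le k<2^i$. Let $\mu_i=(i+1)^2/\epsilon$.

**Lemma 3.2.** *There is a path $\pi$ from $s$ through customers of total weight at least $(1-2\epsilon)\mathrm{OPT}_1$, consisting of legs $\pi_1,\dots,\pi_M$ with integer scales $0\le x_1\le\dots\le x_M<L$, such that the following hold for $\lambda_a=2^{x_a}$.*

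1. *$\mathcal E(\pi_a)\le\lambda_a/16$, and each scale has $O(\log^2L)$ legs. Hence $M=O(L\log^2L)$ and $\sum_{b\le a}\lambda_b=O(\lambda_a\log^2L)$.*
2. *Every customer $v$ owned by leg $a$ has $t(v)\le D(v)-\frac{\lambda_a}2-\frac\epsilon{48}\sum_{b\le a}\lambda_b$.*
3. *For every block $[x,x')$ of depth $i$, the skeleton of the legs with scales in this block has at most $\mu_i$ disjoint subwalks of excess at least $2^{x'}$.*

*Proof.* Let $\pi^*$ attain $\mathrm{OPT}_1$. We shortcut it in two rounds.

In the first round, every block $B=[x,x')$ of depth $i$ receives a possibly empty subpath $Q_B$ of $\pi^*$, with two properties.

- ($\alpha$) $Q_B$ has fewer than $\mu_i$ disjoint subwalks of excess at least $2^{x'}$.
- ($\beta$) If $x>0$ and $Q_B$ is nonempty, then some shortcut that precedes $Q_B$ on the path saves at least $2^x$.

The block $[0,L)$ receives $\pi^*$. Now let $B$ have halves $B'=[x,y)$ and $B''=[y,x')$. If $Q_B$ has fewer than $\mu_{i+1}$ $2^y$-pieces, then $B'$ receives $Q_B$ and $B''$ receives nothing. Otherwise we shortcut the lightest of the first $\mu_{i+1}$ pieces, and make the new edge a leg of scale $y$. The part of $Q_B$ before it goes to $B'$, and the part after it goes to $B''$.

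In both cases $B'$ satisfies ($\alpha$) by construction and inherits ($\beta$), while $B''$ inherits ($\alpha$) and satisfies ($\beta$) by construction. The subpaths of one depth are disjoint, so the total loss is at most $\sum_{i\ge1}\mathrm{OPT}_1/\mu_i\le\epsilon\,\mathrm{OPT}_1$.

In the second round, for each $x$ we cut $Q_{[x,x+1)}$ into $(2^x/16)$-pieces. By ($\alpha$) and (E1), there are fewer than $32\mu_{\log L}$ of them. Group them into batches of $1/\epsilon$ consecutive pieces, and shortcut the lightest piece of every complete batch. This loses at most $\epsilon\,\mathrm{OPT}_1$. Each new edge becomes a leg, as does the remainder. Every other piece gives two legs, namely its last edge and the rest. All these legs have scale $x$. This proves item 1.

For item 2, let $k_x$ be the number of complete batches of scale $x$ that end before leg $a$ begins. Their shortcuts save at least $S=\sum_xk_x2^x/16$. At most $(3/\epsilon)(k_x+1)$ of the legs $b\le a$ have scale $x$, so
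$$\sum_{b\le a}\lambda_b\le\frac3\epsilon(16S+2\lambda_a)\le\frac{48}\epsilon\Big(S+\frac{\lambda_a}2\Big).$$
The first round gives $v$ slack at least $\lambda_a$. For $x_a=0$ this is the initial unit of slack. For $x_a>0$ it comes from ($\beta$), or from leg $a$ itself if that leg is a first-round edge. So $v$ has slack at least $\lambda_a+S$, and item 2 follows.

For item 3, the legs with scales in $B$ consist of at most one first-round edge, followed by a shortcut version of $Q_B$. Shortcuts do not increase the excess between two positions, so the claim follows from ($\alpha$). ∎

### 3.3 Rebuilding the walk

We now modify the legs, keeping their joints and scales, and define a hierarchy. To *discard* a leg means to replace it by one edge and to give up the customers it owns.

**Epochs.** Let $g=5\log L$ and $G=g/\epsilon$. Partition the residues modulo $G$ into $1/\epsilon$ intervals of length $g$. For one of them, the legs with scales in that interval own weight at most $\epsilon\,\mathrm{OPT}_1$. Discard these legs.

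Let $y_0\in(-G,0]$ be congruent to the first residue of this interval, and put $y_e=y_0+eG$ and $r_e=2^{y_e}$. Leg $a$ is in *epoch* $e$ if $y_e\le x_a<y_{e+1}$. Let $e^*$ be the largest $e$ with $y_e<L$. An undiscarded leg of epoch $e$ has $\lambda_a\ge L^5r_e$, whereas all legs of earlier epochs have $\lambda_a<r_e$.

**Patching.** Choose a random dissection, and apply Lemma 3.6 (proved in Section 3.7) to every remaining leg, with $\eta=\epsilon/96$. With probability at least $1-2\epsilon$, it reorders the interior of the leg so that the length grows by at most $\eta\lambda_a$, and for every cell only $O(1)$ edges have exactly one endpoint in it. Discard the legs for which this fails. By Markov's inequality, with probability at least $3/4$ they own weight at most $8\epsilon\,\mathrm{OPT}_1$. Credit each remaining customer to its position.

We also need the following event:
$$\text{for all }j<L,\text{ every joint is at coordinate distance at least }2^j/L^3\text{ from all walls of level at least }j.\tag{2}$$
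Each coordinate of a joint is uniform modulo $2^j$, and its distance from a wall is a positive half-integer. So for one joint, one coordinate and one $j$, the failure probability is at most $4/L^3$. By a union bound, (2) fails with probability $O(M/L^2)\le1/4$. From now on we assume both good events, which occur together with probability at least $1/2$.

**Postponing.** For $1\le e\le e^*$, call a cell of level $y_e$ *active* if it contains a joint of a leg of an epoch earlier than $e$. For $e=e^*,\dots,1$ in this order, process each active cell $C$ of level $y_e$ as follows.

If no customer in $C$ is credited to a leg of epoch $e$, set $\beta(C)=\infty$. Otherwise let the *anchor* be such a customer of least deadline, and let $\beta(C)$ be that deadline. Take all customers in $C$ that are credited to earlier epochs and have deadline at least $\beta(C)$. If there are any, insert at the anchor a closed detour that visits them in the depth-first order of the quadtree, and credit them to their new positions. Their old positions remain on the walk.

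After this step, the customers in $C$ that are credited to epoch $e$ have deadline at least $\beta(C)$, and those credited to earlier epochs have smaller deadlines. Later steps preserve this, since they involve only epochs earlier than $e$. Let $\omega$ be the final walk, with legs $\omega_1,\dots,\omega_M$.

**The hierarchy.** Each box gets a set $\Gamma$ of epochs. A position belongs to the box if it lies in its cell and is owned by a leg whose epoch is in $\Gamma$. The root has $\Gamma=\{0,\dots,e^*\}$.

Consider a box $(C,J)$ and a subcell $C'$. If $\Gamma=\{0,\dots,e\}$ with $e\ge1$, and $C'$ is an active cell of level $y_e$, we cut $J$ at $\beta(C')$. The upper part, which includes $\beta(C')$, gets $\{e\}$, and the lower part gets $\{0,\dots,e-1\}$. Otherwise one child gets $J$ and $\Gamma$, and the other gets empty sets. By the property of $\beta$, this is a hierarchy.

A box of level $j$ whose largest epoch is $e$ has $j\le y_{e+1}=y_e+G$, and it is of one of three types:

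- (I) $\Gamma=\{e\}$;
- (II) $\Gamma=\{0,\dots,e\}$ with $e\ge1$, and $j>y_e$;
- (III) $\Gamma=\{0,\dots,e\}$ with $e\ge1$, and its cell lies in an inactive cell of level $y_e$.

**Lemma 3.3.** *The walk $\omega$ has at most $3n+1$ positions, and the credited weight is at least $(1-11\epsilon)\mathrm{OPT}_1$. Moreover:*

1. *$\|\omega_a\|\le\|\pi_a\|+2\eta\lambda_a$ and $\mathcal E(\omega_a)\le\lambda_a/8$.*
2. *A customer $v$ credited to a position $z$ owned by leg $a$ has $t(z)\le D(v)-\lambda_a/4$.*
3. *For every cell and every leg, only $O(1)$ runs of boxes with that cell begin or end at positions owned by the leg.*

*Proof.* Every customer is postponed at most once, and every detour adds one return to its anchor. This bounds the number of positions. The weight lost is at most $(2+1+8)\epsilon\,\mathrm{OPT}_1$.

Consider a detour in a cell $C$ of level $y_e$. Its customers lie on legs of earlier epochs, which have no detours yet and have excess less than $r_e$. The part of such a leg between its first and last positions in $C$ therefore has length $O(r_e)$. So for each $j\le y_e$, these customers occupy $O(Mr_e/2^j)$ cells of level $j$.

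In depth-first order, a step between two customers whose lowest common cell has level $j+1$ has length $O(2^j)$. There are at most as many such steps as occupied cells of level $j$. Hence the detour has length $O(MLr_e)$. There are at most $M+1$ active cells of level $y_e$. So a leg $a$ of epoch $e$ gains at most $O(M^2Lr_e)\le L^4r_e\le\lambda_a/L\le\eta\lambda_a$, which proves item 1.

For item 2, let $u$ be the start of leg $a$. Let $v'$ be the anchor of $v$ if $v$ was postponed, and $v'=v$ otherwise. Then $\|v-v'\|\le\lambda_a/L$ and $D(v')\le D(v)$. Writing $t_\pi$ for times on $\pi$, (E1) gives
$$t(z)\le\sum_{b<a}(\|\pi_b\|+2\eta\lambda_b)+\|v-u\|+\frac{\lambda_a}8\le t_\pi(v')+\frac\epsilon{48}\sum_{b<a}\lambda_b+\frac{\lambda_a}L+\frac{\lambda_a}8 .$$
By Lemma 3.2(2), this is at most $D(v')-\lambda_a/4$.

For item 3, the detours of one leg lie in different cells of the same level. A detour in $C$ crosses the boundary only of cells strictly inside $C$, and by the depth-first order it does so at most four times for each. So for every cell, $O(1)$ edges of $\omega_a$ have exactly one endpoint in it. The positions that the leg owns in this cell all belong to the same box, and the claim follows. ∎

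In particular, $\|\omega_a\|\le2^{L+1}$ and $\|\omega\|\le2^{2L}$.

### 3.4 Counting the runs

Fix a box with cell $C$ of level $j$. Its *border legs* $a_1<\dots<a_m$ are the legs that own the first or last position of one of its runs. For $3\le i\le m-2$, let $I_i$ be the subwalk from the first position in the box owned by leg $a_{i-2}$ to the last position in the box owned by leg $a_{i+2}$. Let $\Lambda_i=\|I_i\|+2^j$.

**Lemma 3.4.** *Every box has $m=O(\log^3L)$ and $\sum_{i=3}^{m-2}\log^+(\Lambda_i/\lambda_{a_i})=O(L)$.*

*Proof.* The root has one run, so assume $j<L$. Let $e$ be the largest epoch of the box. There are at most four indices $i$ for which $a_{i+2}$ is in epoch $e$ but $a_{i-2}$ is not. Each contributes $O(L)$, so we ignore them. For the others, let $\xi_i$ be the scale of leg $a_{i-2}$, and let $h_i=\log^+(\mathcal E(I_i)/2^{\xi_i})$. We claim that
$$\xi_i+h_i\ge y_e-7\log L.\tag{3}$$

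This is clear if $a_{i-2}$ is in epoch $e$. Otherwise all legs of $I_i$ are in earlier epochs, and the box has type (II) or (III). It suffices to show that $\mathcal E(I_i)=\Omega(r_e/L^6)$. Let $u$ be the start of leg $a_{i-1}$ and $u'$ the end of leg $a_{i+1}$. Both are joints on $I_i$.

For type (III), the endpoints of $I_i$ lie in an inactive cell of level $y_e$. The joint $u'$ is outside that cell, and by (2) it is at distance $\Omega(r_e/L^3)$ from it. Now (E2) gives the bound.

For type (II), suppose first that $u$ or $u'$ is outside $C$. Then (2) and (E2) similarly give $\mathcal E(I_i)=\Omega(2^j/L^6)$, and $2^j>r_e$. Suppose now that both are in $C$. By (2) and convexity, the segment $uu'$ is at distance $\Omega(2^j/L^3)$ from the boundary of $C$. Since $a_i$ is a border leg, some position between $u$ and $u'$ does not belong to the box. Its epoch is in $\Gamma$, so it lies outside $C$. Applying (E2) to the subwalk from $u$ to $u'$, and then (E1), proves (3).

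Both endpoints of $I_i$ are in $C$, so $\Lambda_i\le\mathcal E(I_i)+O(2^j)$. Since $j\le y_e+G$, inequality (3) yields
$$\log^+(\Lambda_i/\lambda_{a_i})\le h_i+O(\log L),\qquad y_e-h_i-7\log L\le\xi_i<y_e+G.\tag{4}$$
It remains to show that there are $O(\log^3L)$ indices and that $\sum_ih_i=O(L)$.

For the indices with $h_i\le8\log L$, (4) leaves $O(\log L)$ possible values of $\xi_i$. Different indices have different first legs. So by Lemma 3.2(1) there are $O(\log^3L)$ such indices, and they contribute $O(\log^4L)$.

Group the remaining indices by the integer $k$ with $2^{k+1}<h_i\le2^{k+2}$. Then $2\log L<2^k<L$. By (4), the values $\xi_i$ of one group lie in $O(1)$ blocks of length $2^k$. Fix one such block $[x,x')$ and a residue of $i$ modulo 5. The corresponding subwalks $I_i$ use pairwise different legs, so all but one of them use only legs with scales in $[x,x')$. Each of these has
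$$\mathcal E(I_i)>2^{x+2^{k+1}}=2^{x'}\cdot2^{2^k}\ge L^22^{x'}.$$

Extend such an $I_i$ to whole legs, which does not decrease its excess. The excess of the extension is the excess of its skeleton plus the excesses of its legs, and the latter sum to at most $M2^{x'}$. Since $M+1\le L^2$, the skeleton has excess at least $2^{x'}$. By Lemma 3.2(3), there are at most $\mu_{\log L-k}$ such subwalks.

Thus group $k$ has $O((\log L-k+1)^2)$ indices. Summing over $k$ gives $O(\log^3L)$ indices, and their $h_i$ sum to at most
$$\sum_{k<\log L}2^{k+2}\cdot O\big((\log L-k+1)^2\big)=O(L).\qquad\blacksquare$$

### 3.5 Algorithm for arbitrary coordinates

We prove Theorem 3.1(1).

**Construction.** Let $\mathcal T$ be the set of numbers $\|\kappa\|+k2^x/(16n)$, where $\kappa$ is a walk on $O(\log^3L)$ input points, $0\le x<L$ and $0\le k\le O(n\log^3L)$ are integers. A list is admissible if it has $O(\log^3L)$ records, in each of which $p$ and $q$ are input points and $\theta,\theta+\ell\in\mathcal T$. We run the dynamic program on one random dissection. Cells without input points get only the empty list.

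**Correctness.** Let $z$ be a position of $\omega$ owned by leg $a$. The interval $[0,x_a)$ is a union of at most $\log L$ blocks. By Lemma 3.2(3), the skeleton of each block is a concatenation of $O(\log^2L)$ subwalks of excess less than $\lambda_a$. Shortcut these subwalks, follow the skeleton of scale $x_a$ to the start of leg $a$, and then go straight to $z$. The resulting walk $\kappa_z$ has $O(\log^3L)$ points, and
$$t(z)-O(\lambda_a\log^3L)\le\|\kappa_z\|\le t(z).$$

Set $\hat t=0$ at the first position. For a later position $z$ with predecessor $z^-$, let $\hat t(z)$ be the least number of the form $\|\kappa_z\|+k\lambda_a/(16n)$, with $k\ge0$ an integer, that is at least $\hat t(z^-)+\|z-z^-\|$. There are at most $3n$ roundings and the scales are non-decreasing, so $t(z)\le\hat t(z)\le t(z)+\lambda_a/4$. Hence $\hat t(z)\in\mathcal T$.

Give a run from $z$ to $z'$ the record $(z,z',\hat t(z')-\hat t(z),\hat t(z))$. Condition (1) holds by the definition of $\hat t$. The deadlines are met by Lemma 3.3(2), and the lists are admissible by Lemmas 3.3(3) and 3.4. So the records are valid.

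**Running time.** There are $O(n^3L)$ relevant boxes and $(nL)^{O(\log^6L)}$ admissible lists. A transition chooses a split, $O(1)$ lists, and an arrangement of $O(\log^3L)$ records. The total time is $(nL)^{O(\log^6L)}$.

### 3.6 Algorithm for bounded coordinates

We prove Theorem 3.1(2).

**Construction.** For integers $k$ and $|x|\le2L$, the number $k2^x$ has *size* $\log(|k|+1)+\log L$. We describe a record by the following numbers:

- the coordinates of $p$ and $q$, relative to the smallest integer coordinates in the cell;
- the length $\ell$;
- the difference between $\theta$ and the start time of the previous record in the list (or $\theta$ itself, for the first record).

A list is admissible if these numbers have total size at most $c'L$, for a sufficiently large constant $c'$. We run the dynamic program on every dissection and report the best walk.

**Correctness.** Fix a dissection for which the good events of Section 3.3 hold. Let
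$$N_a=\max(\|\omega_a\|,\lambda_a),\qquad\rho_a(X)=\frac{\lambda_a}{L^3}\min\Big(1,\frac X{N_a}\Big).$$
To round $Y$ *with tolerance* $\rho$ means to round it up to a multiple of the largest power of two not exceeding $\rho$. All our tolerances lie between $2^{-L-1}/L^3$ and $2^L$, so the result has size at most $\log^+(|Y|/\rho)+O(\log L)$.

A run of level $0$ gets $\ell=0$ and $p=q$ equal to its location. Consider a run of level $j\ge1$, from a position $z$ owned by leg $a$ to a position $z'$ owned by leg $b$.

- We obtain $p$ and $q$ by rounding the relative coordinates of $z$ and $z'$, with tolerances $\rho_a(2^j)$ and $\rho_b(2^j)$ respectively. The root run keeps $p=s$.
- Going bottom-up, we obtain $\ell$ by rounding the quantity $X=T_{k+1}$ of (1). The tolerance is $\rho_a(\max(X,2^j))$ if $a=b$, and $\lambda_b/L^3$ if $a<b$.

Start times are set top-down, and within a box in the order of the walk. The root run has $\theta=0$. Any other run takes the lower bound $\theta+T_i$ given by (1), and rounds its difference from the previous start time in its box. The tolerance is $\lambda_a/L^3$, where leg $a$ owns the first position of the run. Thus (1) holds throughout.

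*The errors are small.* Charge the error in $p$ to leg $a$, and the errors in $q$ and $\ell$ to leg $b$. We show by induction on $j$ that the errors of level $j$ charged to any leg $a$ sum to $O(\lambda_a/L^3)$.

The leg meets $O(N_a/2^j+1)$ cells of level $j$. By Lemma 3.3(3), the same bound holds for the number of level-$j$ runs that begin or end in it. Multiplying by $\rho_a(2^j)$ gives $O(\lambda_a/L^3)$. At most one of these runs ends in leg $a$ but begins in an earlier leg, and its error in $\ell$ is at most $\lambda_a/L^3$. A run within leg $a$ has error in $\ell$ at most $\rho_a(2^j)+\lambda_aX/(L^3N_a)$. By induction, the values $X$ of such runs sum to at most $N_a+O(j\lambda_a/L^3)\le2N_a$. This proves the claim.

Now insert into $\omega$ the point $p$ of every run just before that run, and its point $q$ just after it. At $q$, wait for the amount by which $\ell$ was rounded. In this timed walk, $\ell$ is the duration of the run. Also, $\theta$ is the arrival time at $p$, plus the roundings of the start times of the run and of the at most $L$ runs containing it.

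Each inserted point changes times by at most twice its distance from the position it approximates. The errors charged to legs $1,\dots,a$ sum to $O(\sum_{b\le a}\lambda_b/L^2)=O(\lambda_a\log^2L/L^2)$. Therefore a run from $z$ in leg $a$ to $z'$ in leg $b$ satisfies
$$|\theta-t(z)|\le\lambda_a/4,\qquad\ell\le t(z')-t(z)+\lambda_b.\tag{5}$$
All positions of a level-$0$ run have the same arrival time. So by (5) and Lemma 3.3(2), such a run has $\theta\le D(v)$ for all customers $v$ credited in it.

*The lists are admissible.* Fix a box of level $j$. Assign the numbers describing $p$ and $\theta$ to the border leg in which the run begins, and those describing $q$ and $\ell$ to the one in which it ends. Each border leg gets $O(1)$ numbers, and every number has size $O(L)$. So the first two and last two border legs contribute $O(L)$.

Let $a=a_i$ be any other border leg. Since $I_i$ contains it, $N_a\le\Lambda_i+\lambda_a$. We check that each of its numbers has size at most $\log^+(\Lambda_i/\lambda_a)+O(\log L)$.

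- For a coordinate, the ratio of value to tolerance is at most $L^3\max(2^j,N_a)/\lambda_a$.
- For the length of a run within leg $a$, this ratio is at most $2L^3N_a/\lambda_a$.
- A run that ends in leg $a$ but begins in an earlier leg must begin in leg $a_{i-1}$. It lies in $I_i$, so $\ell\le\Lambda_i+\lambda_a$ by (5).
- If a run begins in leg $a$, then the previous run begins in leg $a_{i-2}$ or later. Both begin on $I_i$, so by (5) their start times differ by at most $\Lambda_i+\lambda_a$.

By Lemma 3.4, the total size is $O(L)+O(\log^3L)\cdot O(\log L)=O(L)$. Hence the records are valid.

**Running time.** Each number can be written in a self-delimiting code whose length is proportional to its size. So a cell has $2^{O(L)}$ admissible lists. Each list has $O(L/\log L)$ records, so a transition has $L^{O(L/\log L)}=2^{O(L)}$ arrangements. The numbers of dissections, boxes and splits are also $2^{O(L)}$. This completes the proof of Theorem 3.1. ∎

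### 3.7 Auxiliary lemmas

It remains to prove the patching lemma. We first adapt the argument of [GKR22] about backward edges. For a walk $\pi$ on input points and a wall $H$, let $n_H$ be the number of edges of $\pi$ that cross $H$. Let $Z(\pi)=\sum_H\max(n_H-1,0)$. This quantity depends on $A$ but not on $\sigma$.

**Lemma 3.5.** *With probability at least $1-\epsilon$ over $A$, we have $Z(\pi)=O(\mathcal E(\pi))$.*

*Proof.* Any $d$ of the vectors $\varphi_k$ form a Vandermonde matrix and are linearly independent. By compactness, there is a constant $c_0>0$ such that every unit vector $u$ has $|\langle\varphi_k,u\rangle|<c_0$ for at most $d-1$ indices $k$. Let $u$ be the direction from the start of $\pi$ to its end, chosen arbitrarily if they coincide. With probability at least $1-d(d-1)\epsilon/d^2\ge1-\epsilon$, every row $\varphi$ of $A$ has $|\langle\varphi,u\rangle|\ge c_0$.

Fix a row, and change its sign if necessary so that $\langle\varphi,u\rangle\ge c_0$. View the edges as vectors $f$, and call $f$ *backward* if $\langle\varphi,f\rangle<0$. Such an edge has $\big\|f/\|f\|-u\big\|\ge c_0/\|\varphi\|$, and therefore
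$$\|f\|-\langle f,u\rangle=\tfrac12\|f\|\cdot\big\|f/\|f\|-u\big\|^2=\Omega(\|f\|).$$
The terms $\|f\|-\langle f,u\rangle$ are nonnegative, and over all edges they sum to $\mathcal E(\pi)$. So the backward edges have total length $O(\mathcal E(\pi))$.

An edge $f$ crosses exactly $|\langle\varphi,f\rangle|=O(\|f\|)$ walls orthogonal to $\varphi$. The crossings of a wall alternate in direction, so $n_H-1$ is at most twice the number of backward crossings of $H$. Summing over walls and rows proves the lemma. ∎

**Lemma 3.6.** *For every $\eta>0$ there is a constant $K=K(d,\epsilon,\eta)$ with the following property. Let $\pi$ be a walk on input points. With probability at least $1-2\epsilon$ over the dissection, the interior positions of $\pi$ can be reordered so that the length is at most $\|\pi\|+\eta\,\mathcal E(\pi)$, and for every cell at most $K$ edges have exactly one endpoint in it.*

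*Proof.* Fix a matrix $A$ for which Lemma 3.5 holds, and let $h$ be a large integer constant. The hidden constants in this proof do not depend on $h$.

View $\pi$ as a graph with one node for each position. Every edge passes through a sequence of level-$0$ cells, crossing one wall at a time, with ties broken independently of $\sigma$. At each crossing, insert two nodes joined by a *crossing edge* of length zero. Assign one of them to the cell being left and the other to the cell being entered. Every node now has a *home* cell of level $0$, and only crossing edges join different homes.

Consider a wall $H$. The quadtree induces a hierarchy of $(d-1)$-dimensional cubes on $H$, which we refine down to level $-h$, that is, to side $2^{-h}$. Assign each crossing edge on $H$ to a cube of level $-h$ that contains it and lies in the facet being crossed. Sort these edges in depth-first order. A *group* is the set of crossing edges in one cube of level $\mathrm{level}(H)-h$. Groups are intervals of the order.

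Let $f_1,\dots,f_k$ be a group, where $f_i$ has the endpoint $u_i$ on one side of $H$ and $u_i'$ on the other. Delete $f_2,\dots,f_k$, and give $f_1$ multiplicity 1 or 2, with the parity of $k$. For $i<k$, add the *links* $u_iu_{i+1}$ and $u'_iu'_{i+1}$ with multiplicity 1 or 2, with the parity of $k-i$. This preserves connectivity and the parity of every degree.

After all groups are treated, the multigraph has an Euler trail from the start of $\pi$ to its end. Shortcutting the trail to one occurrence of each original position gives the new order.

*Length.* Two consecutive crossing edges on $H$, whose lowest common cube has level $j$, are at distance $O(2^j)$. They are linked only if $\mathrm{level}(H)\ge j+h$. The order and the value of $j$ depend only on the entries of $\sigma$ for the other $d-1$ coordinates. Given these entries, the pair is linked with probability at most $2^{-j-h}$.

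So each of the $n_H-1$ consecutive pairs adds $O(2^{-h})$ in expectation, and the total is $O(2^{-h})Z(\pi)=O(2^{-h})\mathcal E(\pi)$. Choose $h$ so that this is at most $\epsilon\eta\,\mathcal E(\pi)$. By Markov's inequality, the added length exceeds $\eta\,\mathcal E(\pi)$ with probability at most $\epsilon$.

*Crossings.* Fix a cell $C$ of level $j$. It suffices to count the edges of the multigraph with exactly one home in $C$. Each facet of $C$ lies on a wall of level at least $j$. It therefore meets at most $2^{h(d-1)}$ groups, and each group keeps at most two crossing edges.

A link along a wall of level at most $j$ has both homes in the same level-$j$ cell. If a link along a wall of higher level has a home in $C$, then this wall contains a facet of $C$. The crossing edges of that facet are consecutive in the order, so at most two links along this wall leave $C$, each with multiplicity at most 2. Hence we may take $K=2d(2\cdot2^{h(d-1)}+4)$. ∎

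## 4 A PTAS for Deadline TSP

We finally reduce the general problem to Theorem 3.1, by guessing a short prefix of the walk after which a little slack is available. Write $w(\kappa)$ for the weight served by a walk $\kappa$.

**Lemma 4.1.** *One can compute in time $n^{O(1/\epsilon)}$ a list of pairs $(\kappa,\mathcal I_\kappa)$, where $\kappa$ is a walk from $s$ and $\mathcal I_\kappa$ is an instance with at most $n$ customers and coordinates at most $\Delta^{O(1)}$, such that:*

1. *a walk serving weight $W$ in $\mathcal I_\kappa$ yields a walk serving weight at least $w(\kappa)+W$ in the original instance;*
2. *some pair satisfies $w(\kappa)+\mathrm{OPT}_1(\mathcal I_\kappa)\ge(1-\epsilon)\mathrm{OPT}$.*

Theorems 1.1 and 1.2 follow by applying the respective part of Theorem 3.1 to every $\mathcal I_\kappa$ and returning the best walk. Its weight is at least $(1-11\epsilon)(1-\epsilon)\mathrm{OPT}\ge(1-\delta)\mathrm{OPT}$. For rational coordinates we first translate them and clear denominators, which gives $\log\Delta=O(N)$.

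*Proof.* Let $\gamma=1/(3d^2\Delta^3)$. A walk on input points has excess either $0$ or at least $\gamma$. Indeed, if its positions are collinear and its excess is positive, then the excess is at least $2$. Otherwise some three positions form a triangle of area at least $1/2$, with sides $a,b,c\le\sqrt d\,\Delta$. Heron's formula then gives
$$a+b-c\ge\frac4{(a+b+c)(a-b+c)(b+c-a)}\ge\gamma$$
for every labeling of the sides, and (E1) applies.

Enumerate all walks $\kappa$ from $s$ with at most $2/\epsilon$ edges whose positions are input points. To form $\mathcal I_\kappa$, delete the customers that $\kappa$ serves, including those in the interior of its edges. Move the root to the end of $\kappa$ and subtract $\|\kappa\|$ from all deadlines. Then multiply all coordinates and deadlines by the integer $1/\gamma$. Item 1 holds by concatenation.

For item 2, take an optimal path through the customers it serves, and consider its $\gamma$-pieces. A subwalk of excess less than $\gamma$ is a straight segment. So if there are fewer than $1/\epsilon$ pieces, the whole path is one of the walks $\kappa$.

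Otherwise, shortcut the lightest of the first $1/\epsilon$ pieces, which loses at most $\epsilon\,\mathrm{OPT}$. The prefix that ends with the new edge consists of at most $2/\epsilon$ straight segments, so it is one of the walks $\kappa$. Every later customer is now reached at least $\gamma$ before its deadline. Those not already served by $\kappa$ therefore form a path with unit slack in $\mathcal I_\kappa$. ∎
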